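\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Gh}{\widehat G}
\newcommand{\Sy}{\mathscr S}
\newcommand{\D}{\mathbb D}
\newcommand{\E}{\mathbb E}
\newcommand{\Rn}{\mathbb R^n}
\newcommand{\lap}{\mathcal L_G}
\newcommand{\HS}{\mathtt{HS}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jp}[1]{\langle #1\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Optimal $L^p$-bounds on compact Lie groups]{Optimal $L^p$-bounds for pseudo-differential operators on compact Lie groups}
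\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 35S05; Secondary 22E30, 47G30.}
\keywords{Compact Lie groups, pseudo-differential operators, $L^p$ bounds, symbols of finite regularity.}

\begin{abstract}
Let $G$ be a compact Lie group. We determine exactly when all operators with matrix symbols in the class $\Sy^m_{\rho,\delta}(G)$ are bounded on $L^p(G)$, for all $0\le\rho,\delta\le1$ and $1\le p\le\infty$. We also solve this problem for symbols with any prescribed number of differences in $\xi$ and derivatives in $x$. In each case we find the critical order and decide whether boundedness holds at that order. Thus the Fefferman type theorem of Delgado and Ruzhansky is extended to the whole range of parameters, with the least possible regularity, and is shown to be sharp on every compact Lie group.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

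The subject of this paper is the $L^p$-boundedness of pseudo-differential operators on a compact Lie group $G$ of dimension $n\ge1$. On $\Rn$, C.~Fefferman \cite{F} proved that symbols in $S^m_{\rho,\delta}$ with $\delta<\rho$ give bounded operators on $L^p$, $1<p<\infty$, when $m\le-n(1-\rho)|\frac1p-\frac12|$. If $\delta>\rho$, the order has to be lowered further. The $L^2$ theory in this range is due to H\"ormander \cite{Ho} and Hounie \cite{H}. \'Alvarez and Hounie \cite{AH} obtained $L^p$ bounds with the additional loss $n(\delta-\rho)/2$, which Wang \cite{W} reduced to $n(\delta-\rho)/p$ for $p>2$. For $\delta=1$ there are counterexamples at the critical order, see Rodino \cite{Ro} and Guo and Zhu \cite{GZ}.

On $G$, the quantization of Ruzhansky and Turunen \cite{RT},
\begin{equation}\label{quant}
\sigma(x,D)f(x)=\sum_{[\xi]\in\Gh}d_\xi\Tr\big(\xi(x)\sigma(x,\xi)\widehat f(\xi)\big),
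\end{equation}
leads to classes $\Sy^m_{\rho,\delta}(G)$ of matrix symbols which make sense for all $\rho$ and $\delta$. For these classes the following is known.

\medskip
\noindent\textbf{Theorem A.} \emph{Let $0\le\delta\le\rho\le1$, $\rho\ne0$, $\delta\ne1$, and let $1<p<\infty$. If $\sigma\in\Sy^m_{\rho,\delta}(G)$ and $m\le-n(1-\rho)|\frac1p-\frac12|$, then $\sigma(x,D)$ is bounded on $L^p(G)$.}
\medskip

For $\delta<\rho<1$ this is the main theorem of Delgado and Ruzhansky \cite{DR}, who illustrated its sharpness on the circle. The case $\delta=\rho$ was added by Cardona and Ruzhansky \cite{CR}. Recently Cardona, Yeghoyan and Ruzhansky \cite{CYR} gave another proof, together with a weak $(1,1)$ estimate in the same range. On the torus, Cardona and Mart\'inez \cite{CM} treated $0<\rho\le\delta<1$ with the order of \'Alvarez and Hounie.

Three questions remain. What is the right order for $\delta>\rho$ on a general group? Is the order sharp on every group? How much regularity of the symbol is needed? We answer all three. Section~\ref{S:app} gives some consequences, and Section~\ref{S:pre} contains the definitions and basic estimates. The bounds are proved in Section~\ref{S:bdd} and their sharpness in Section~\ref{S:sharp}.

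To state the results, put $p_+=\max\{p,2\}$, $p_-=\min\{p,2\}$ and
\[
\nu_p(\rho,\delta)=n(1-\rho)\Big|\frac1p-\frac12\Big|+\frac n{p_+}\max\{\delta-\rho,0\}.
\]
For integers $\kappa,\ell\ge0$, let $\Sy^m_{\rho,\delta}(\kappa,\ell)$ be the class of symbols which are $C^\ell$ in $x$ and satisfy
\begin{equation}\label{class}
\|\partial_x^\beta\D_\xi^\alpha\sigma(x,\xi)\|_{op}\le C_{\alpha,\beta}\jp\xi^{m-\rho|\alpha|+\delta|\beta|},\qquad|\alpha|\le\kappa,\ |\beta|\le\ell .
\end{equation}
Here $\D^\alpha_\xi$ are the difference operators of Section~\ref{S:pre}. The class $\Sy^m_{\rho,\delta}(G)$ corresponds to $\kappa=\ell=\infty$. We say that a class is \emph{$L^p$-bounded} if $\sigma(x,D)$ is bounded on $L^p(G)$ for each of its symbols. Finally, set
\begin{gather*}
\Phi(a,b)=\nu_p(a,b)-\kappa(\rho-a)-\ell(b-\delta),\qquad 0\le a\le\rho,\quad\delta\le b\le1,\\
M=\max\{\Phi(\rho,\delta),\,\Phi(0,\delta),\,\Phi(\rho,1),\,\Phi(0,1)\}.
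\end{gather*}
The function $\Phi$ is convex, so $M$ is its maximum on the whole rectangle.

Our first theorem concerns symbols of finite regularity. It combines Theorems~\ref{T:suff} and~\ref{T:necfin}.

\begin{thm}\label{THM1}
Let $G$ be a compact Lie group of dimension $n\ge1$. Let $0\le\rho,\delta\le1$, $\kappa,\ell\in\mathbb N_0$ and $1\le p\le\infty$. The class $\Sy^m_{\rho,\delta}(\kappa,\ell)$ is $L^p$-bounded if and only if either $m<-M$, or $m=-M$ and the following three conditions hold:
\begin{itemize}
\item[(i)] $1<p<\infty$;
\item[(ii)] $\Phi(0,1)<M$ and $\Phi(\rho,1)<M$;
\item[(iii)] neither of the following two cases occurs:
\[
{\rm(a)}\ \ \delta=0<\rho\ \text{ and }\ \kappa=n\big|\tfrac1p-\tfrac12\big|\ge1;\qquad
{\rm(b)}\ \ 0<\rho\le\delta\ \text{ and }\ \kappa=\tfrac n{p_-}.
\]
\end{itemize}
\end{thm}

For smooth symbols the answer is simpler. It combines Theorems~\ref{T:smooth} and~\ref{T:necsm}.

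\begin{thm}\label{THM2}
Let $G$ be a compact Lie group of dimension $n\ge1$. Let $0\le\rho,\delta\le1$ and $1\le p\le\infty$. The class $\Sy^m_{\rho,\delta}(G)$ is $L^p$-bounded if and only if
\[
m<-\nu_p(\rho,\delta),\qquad\text{or}\qquad m=-\nu_p(\rho,\delta),\quad1<p<\infty,\quad\delta<1 .
\]
For the sufficiency it is enough to assume \eqref{class} for some $\kappa>n/p_-$ and $\ell>n/p_+$.
\end{thm}

Let us compare these statements with earlier work. For $\delta\le\rho$, Theorem~\ref{THM2} contains Theorem~A and shows that it is sharp on every $G$. For $\delta>\rho$ the order is the Euclidean one of \cite{AH,W}. It improves the order in \cite{CM} when $p>2$, and on non-abelian groups we know of no earlier result at the critical order in this range. The thresholds $n/p_-$ and $n/p_+$ were found on $\Rn$ by Miyachi \cite{M1,M2} for $\delta\le\rho$. His papers and that of Tomita \cite{T} contain further Euclidean results for symbols of limited smoothness, and case (a) is related to Slav\'ikov\'a's counterexample \cite{Sl} to the limiting H\"ormander multiplier theorem. We are not aware of a complete classification such as Theorem~\ref{THM1}, even on the torus.

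The proofs use no symbolic calculus. The upper bounds rest on a localised form of the Sobolev embedding argument of \cite{RW,DR}, combined with Fefferman's $L^\infty$--$BMO$ method. Cubes are subdivided at the scale of the $x$-oscillation in a similar way in \cite{W}. For the lower bounds we replace the classical oscillating multipliers by Gaussian random waves. The limiting cases (a) and (b) need in addition a correction procedure for matrix symbols (Lemma~\ref{L:corr}), which is in the spirit of the theorem of de Leeuw, Kahane and Katznelson \cite{LKK}.

\section{Motivation and applications}\label{S:app}

Since $M\ge\Phi(\rho,\delta)=\nu_p(\rho,\delta)$, Theorem~\ref{THM1} tells us exactly how much regularity is needed to reach the order available for smooth symbols. Writing out its conditions with $M=\Phi(\rho,\delta)$ gives the following.

\begin{cor}
Let $1<p<\infty$, $\rho>0$, $\delta<1$, $\kappa\ge1$, $m=-\nu_p(\rho,\delta)$ and $\gamma=n|\frac1p-\frac12|$. If $\rho\le\delta$, then $\Sy^m_{\rho,\delta}(\kappa,\ell)$ is $L^p$-bounded if and only if $\kappa>n/p_-$ and $\ell>n/p_+$. If $\delta<\rho$, it is $L^p$-bounded if and only if
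\begin{gather*}
\kappa>\gamma,\qquad\rho(\kappa-\gamma)\ge\frac{n\delta}{p_+},\qquad(1-\delta)\ell>\frac{n(1-\rho)}{p_+},\\
\rho(\kappa-\gamma)+(1-\delta)\ell>\frac n{p_+}.
\end{gather*}
\end{cor}

Here are three examples.
\begin{itemize}
\item[(i)] On ${\rm SU}(2)\cong\mathbb S^3$, two differences and two derivatives give the optimal order for all $\rho$, $\delta$ and all $p>3/2$.
\item[(ii)] Let $V\in C^\infty(G)$ be real. The symbol $\sigma_t(x,\xi)=e^{itV(x)\jp\xi^\delta}$ arises from a Schr\"odinger type equation and belongs to $\Sy^0_{1-\delta,\delta}(G)$, see \cite[Section 2]{DR}. For $\frac12<\delta<1$ it lies outside the range of Theorem~A. For $1<p<\infty$, Theorem~\ref{THM2} gives
\[
\|\sigma_t(x,D)f\|_{L^p}\le C_t\|(I-\lap)^{s/2}f\|_{L^p},\qquad s=n\delta\Big|\frac1p-\frac12\Big|+\frac{n(2\delta-1)}{p_+}.
\]
\item[(iii)] If $\ell=0$ and $\kappa\ge n/p_-$, the class is $L^p$-bounded if and only if $m<-n(1-\rho)/p_-$. The sufficiency is the analogue on $G$ of a theorem of Kenig and Staubach \cite{KS}.
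\end{itemize}

\begin{rem}
The finite regularity result \cite[Theorem 1.1]{DR}, as stated in the arXiv text, asserts for $\delta=0$ that the order $-\kappa(1-\rho)|\frac1p-\frac12|$ suffices, where $\kappa$ is the least even integer greater than $n/2$. For $n=3$ and for $n\ge5$ one has $\kappa<n$. By Theorem~\ref{THM2}, that assertion therefore fails in these dimensions when $\rho<1$ and $p\neq2$. Theorem~\ref{THM1} gives the correct order. This does not affect Theorem~A, and neither result is used below.
\end{rem}

\section{Preliminaries}\label{S:pre}

The group $G$ need not be connected. It carries the normalised Haar measure and a bi-invariant Riemannian metric with distance $d$. We scale the metric so that the injectivity radius exceeds $2$, which does not change the symbol classes. Put $|y|=\min\{d(y,e),1\}$ and $B(x,t)=\{y:|x^{-1}y|\le t\}$. Then $|B(x,t)|\asymp t^n$ for $0<t\le1$, and every ball of radius at least $1$ is $G$. Distances between points and sets refer to the truncated metric $|x^{-1}y|$. We write $X\lesssim Y$ for $X\le CY$, where $C$ does not depend on the scales involved.

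Let $\partial_1,\dots,\partial_n$ be orthonormal left-invariant vector fields and $\lap=\sum\partial_i^2$. For $[\xi]\in\Gh$, let $-|\xi|^2$ be the eigenvalue of $\lap$ on the coefficients of $\xi$, and let $\jp\xi=(1+|\xi|^2)^{1/2}$. We use the conventions
\[
\widehat f(\xi)=\int_Gf(x)\xi(x)^*dx,\qquad(f*v)(x)=\int_Gf(xy^{-1})v(y)\,dy,
\]
so that $\widehat{f*v}=\widehat v\,\widehat f$. The \emph{spectrum} of $v$ is the support of $\widehat v$, and a \emph{trigonometric polynomial} is a function with finite spectrum. Formula \eqref{quant} reads $\sigma(x,D)f(x)=(f*K_x)(x)$, where $\widehat{K_x}=\sigma(x,\cdot)$. Set
\[
\|v\|_*=\sup_{[\xi]}\|\widehat v(\xi)\|_{op},\qquad\|h\|_A=\sum_{[\xi]}d_\xi\Tr|\widehat h(\xi)|.
\]
The first is the norm of $f\mapsto f*v$ on $L^2(G)$. The second is the supremum of $|\int hv|$ over smooth $v$ with $\|v\|_*\le1$. The adjoint of $f\mapsto f*v$ is $f\mapsto f*\tilde v$, where $\tilde v(y)=\overline{v(y^{-1})}$.

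For even $F\in C_c^\infty(\mathbb R)$ and $\lambda\ge1$, let $F_\lambda$ be the central function with $\widehat{F_\lambda}(\xi)=F(|\xi|/\lambda)I$. We use two standard facts of spectral theory (see \cite[Chapter 14]{Z}): Weyl's law $\sum_{|\xi|\le\lambda}d_\xi^2\sim c\lambda^n$, and the estimates
\begin{equation}\label{ker}
|\partial^\beta F_\lambda(y)|\le C_{\beta,N}\,\lambda^{n+|\beta|}(1+\lambda|y|)^{-N}\quad\text{for all }\beta,N.
\end{equation}
If the spectrum of $v$ lies in $\{|\xi|\le C\lambda\}$, then Weyl's law gives $\|v\|_2\lesssim\lambda^{n/2}\|v\|_*$ and $\|v\|_\infty\lesssim\lambda^n\|v\|_*$. Hence
\begin{equation}\label{HY}
\|v\|_{s'}\lesssim\lambda^{n/s}\|v\|_*,\qquad1\le s\le2 .
\end{equation}
Fix an even $\varphi\in C_c^\infty(-2,2)$ with $0\le\varphi\le1$ and $\varphi=1$ on $[-1,1]$. Put $\psi(t)=\varphi(t/2)-\varphi(2t)$. Then $0\le\psi\le1$, $\psi=1$ on $[1,2]$, and $\psi(t)=0$ unless $\frac12\le|t|\le4$.

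A \emph{bump at scale $r\le1$} is a function $h$ supported in a ball of radius $Cr$ with $|\partial^\beta h|\le C_\beta r^{-|\beta|}$ for all $\beta$.

\begin{lem}\label{L:mult}
{\rm(a)} Every irreducible component $\zeta$ of $\xi\otimes\eta$ satisfies $\big||\zeta|-|\xi|\big|\le|\eta|$.

{\rm(b)} For $h\in C^\infty(G)$ and $v\in\mathcal D'(G)$,
\[
\|\widehat{hv}(\xi)\|_{op}\le\sum_{[\eta]}d_\eta\Tr|\widehat h(\eta)|\max_{||\zeta|-|\xi||\le|\eta|}\|\widehat v(\zeta)\|_{op}.
\]
In particular, $\|hv\|_*\le\|h\|_A\|v\|_*$.

{\rm(c)} For $0<r\le1$ we have $\|h\|_A\lesssim r^{-n/2}\|(I-r^2\lap)^nh\|_2$. In particular, $\|h\|_A\lesssim1$ for bumps at any scale.
\end{lem}

\begin{proof}
(a) For a unit vector $u$ in the space of $\zeta$ we have $|\zeta|^2=\sum_i\|d\zeta(\partial_i)u\|^2$. Apply Minkowski's inequality to $d(\xi\otimes\eta)=d\xi\otimes I+I\otimes d\eta$.

(b) The Fourier series of $h$ and the singular value decomposition of each $\widehat h(\eta)$ reduce the claim to $h(y)=\langle\eta(y)u,u'\rangle$ with unit vectors $u,u'$. Then $\widehat{hv}(\xi)$ is a compression of $\int v(y)(\xi\otimes\bar\eta)(y)^*dy$, and (a) applies.

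(c) Use $\Tr|\widehat h(\xi)|\le d_\xi^{1/2}\|\widehat h(\xi)\|_{\HS}$, the Cauchy--Schwarz inequality and the bound $\sum d_\xi^2(1+r^2|\xi|^2)^{-2n}\lesssim r^{-n}$.
\end{proof}

We shall need the following pseudo-locality estimate:
\begin{equation}\label{tail}
|(v*\psi_\lambda)(y)|\le C_N\|v\|_*\,\lambda^n\big(1+\lambda\dist(y,\supp v)\big)^{-N}.
\end{equation}
For $t=\dist(y,\supp v)\le1/\lambda$ it follows from \eqref{HY}. Otherwise $(v*\psi_\lambda)(y)=\int vh$ with $h(z)=\psi_\lambda(z^{-1}y)\big(1-\varphi(2d(z,y)/t)\big)$, and we apply \eqref{ker} and Lemma~\ref{L:mult}(c) with $r=1/\lambda$.

We now define the difference operators. Fix a faithful finite-dimensional unitary representation $\pi$ and put $q_{ij}(y)=\pi_{ij}(y)-\delta_{ij}$. Let $q^\alpha$ denote the monomials in these functions, and set $\D^\alpha\widehat v=\widehat{q^\alpha v}$. We have $|q(y)|^2:=\sum|q_{ij}(y)|^2\asymp|y|^2$. Inserting a cut-off in Lemma~\ref{L:mult} gives
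\begin{equation}\label{loc}
\|q^\alpha v\|_*\lesssim r^{|\alpha|}\|v\|_*\qquad\text{if }\supp v\subset B(e,r).
\end{equation}
The identity $q_{ij}(yz)=q_{ij}(y)+q_{ij}(z)+\sum_lq_{il}(y)q_{lj}(z)$ yields the Leibniz formula
\begin{equation}\label{leib}
q^\alpha(u*v)=\sum_{|\alpha'|,|\alpha''|\le|\alpha|\le|\alpha'|+|\alpha''|}c^\alpha_{\alpha'\alpha''}\,(q^{\alpha'}u)*(q^{\alpha''}v).
\end{equation}
The only term with $\alpha'=0$ is $u*(q^\alpha v)$, and the only term with $\alpha''=0$ is $(q^\alpha u)*v$. By \eqref{ker} we have $\|q^\alpha F_\lambda\|_*\le\|q^\alpha F_\lambda\|_1\lesssim\lambda^{-|\alpha|}$. By Lemma~\ref{L:mult}(a), multiplication by $q^\alpha$ changes the values of $|\xi|$ on the spectrum by at most $C|\alpha|$.

\begin{rem}
The classes \eqref{class} do not change if $\{q_{ij}\}$ is replaced by any strongly admissible collection, that is, by finitely many smooth functions whose only common zero is $e$ and whose differentials at $e$ have rank $n$ (compare \cite{Fi}). Indeed, every such collection generates the ideal of smooth functions vanishing at $e$. Moreover, by Lemma~\ref{L:mult}(b), multiplication of $v$ by a fixed smooth function preserves any bound $\|\widehat v(\xi)\|_{op}\lesssim\jp\xi^s$. So our classes are those of \cite{DR}.
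\end{rem}

Finally, $BMO(G)$ and $H^1(G)$ are defined by means of the balls $B(x,t)$, as in \cite{CW}. We include the $L^1$ norm in the $BMO$ norm, so that $BMO(G)$ is the dual of $H^1(G)$. We use the Fefferman--Stein interpolation theorem in the following form (\cite{FS}; see \cite[Section 2]{CYR} for compact groups). Let $W(z)=\sum e^{t_jz}W_j$ be a finite sum, where the $t_j$ are real and the $W_j$ have smooth kernels. Suppose that $W(z)$ has norm at most $1$ from $L^\infty$ to $BMO$ for $\re z=0$, and on $L^2$ for $\re z=1$. Then $\|W(2/p)\|_{p\to p}\le C_p$ for $2\le p<\infty$.

\section{$L^p$-boundedness}\label{S:bdd}

We split an operator according to three scales: the frequency $\lambda$, the size $r$ of the support of the kernel, and the frequency $\mu$ of the symbol in $x$. The piece with $r=\lambda^{-a}$ and $\mu=\lambda^b$ will have norm $O(\lambda^{m+\Phi(a,b)})$. The main work is to sum these pieces at the critical order.

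\subsection{Symbols of finite regularity}

\begin{defn}
Let $0<r\le1\le\mu$. An operator $Tf(x)=(f*K_x)(x)$ is an \emph{$(r,\mu)$-block} if $K_x(y)$ is smooth on $G\times G$, $\supp K_x\subset B(e,2r)$, and $\|\partial_x^\beta K_x\|_*\le\mu^{|\beta|}$ for all $x$ and all $|\beta|\le n$.
\end{defn}

\begin{lem}\label{L:block}
Let $T$ be an $(r,\mu)$-block. Let $B=B(x_0,t)$ with $t\le1$, and let $B^+=B(x_0,t+2r)$. Then
\begin{align*}
\|Tf\|_{L^2(B)}&\lesssim(1+\mu\min\{t,r\})^{n/2}\|f\|_{L^2(B^+)},\\
\|T^*f\|_{L^2(B)}&\lesssim(1+\mu r)^{n/2}\|f\|_{L^2(B^+)}.
\end{align*}
\end{lem}

\begin{proof}
Let $B'$ be a ball of radius $1/\mu$. For $x\in B'$, the rescaled Sobolev inequality gives
\[
|Tf(x)|^2\le\sup_{z\in B'}|(f*K_z)(x)|^2\lesssim\sum_{|\beta|\le n}\mu^{n-2|\beta|}\int_{B'}|(f*\partial_z^\beta K_z)(x)|^2dz .
\]
Integrating in $x$, we get $\|Tf\|_{L^2(B')}\lesssim\|f\|_2$. The values of $Tf$ on $B\cap B'$ depend only on the restriction of $f$ to the $2r$-neighbourhood of $B\cap B'$, which lies in $B^+$. Cover $B$ by balls $B'$ whose centres form a maximal $\mu^{-1}$-separated subset of $B$. Each point then belongs to $O((1+\mu\min\{t,r\})^n)$ of these neighbourhoods, and the first estimate follows.

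For $t=1$ it gives $\|T^*\|_{2\to2}=\|T\|_{2\to2}\lesssim(1+\mu r)^{n/2}$. The support condition now yields the second estimate.
\end{proof}

For $j\ge3$ let $Q_jf=f*(\varphi_{2^{j+2}}-\varphi_{2^{j-3}})$. This operator is self-adjoint, and it is the identity on functions with spectrum in $\{2^{j-2}\le|\xi|\le2^{j+2}\}$. By Parseval's identity,
\begin{equation}\label{orth}
\Big\|\sum_jQ_ju_j\Big\|_2^2\lesssim\sum_j\|u_j\|_2^2,\qquad\sum_j\|Q_jf\|_2^2\lesssim\|f\|_2^2 .
\end{equation}
For a finite sequence $u=(u_j)$ put
\[
\mathcal C(u)^2=\sup_{B=B(x,t),\ t\le1}\ \sum_{j:\,2^{-j}\le t}\frac1{|B|}\int_B|u_j|^2 .
\]
The next lemma is standard. We include the short proof.

\begin{lem}\label{L:carl}
We have $\|Q_ju_j\|_\infty\lesssim\mathcal C(u)$, $\ \|\sum_jQ_ju_j\|_{BMO}\lesssim\mathcal C(u)$ and $\mathcal C((Q_jf)_j)\lesssim\|f\|_\infty$.
\end{lem}

\begin{proof}
Let $\mathcal C(u)=1$. The mean of $|u_j|$ over any ball of radius $2^{-j}$ is at most $1$. So \eqref{ker} gives $|\partial^\beta Q_ju_j|\lesssim2^{j|\beta|}$. Let $B$ have radius $t$. The terms with $2^{-j}>t$ have total oscillation $\lesssim\sum2^jt\lesssim1$ on $B$. For $2^{-j}\le t$, \eqref{ker} gives $|Q_j(u_j1_{G\setminus2B})|\lesssim(2^jt)^{-1}$ on $B$, which is summable, while \eqref{orth} gives
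\[
\Big\|\sum_{2^{-j}\le t}Q_j(u_j1_{2B})\Big\|_2^2\lesssim|B|.
\]
With $B=G$ this also controls the $L^1$ norm. The first two estimates follow. For the third, split $f=f1_{2B}+f1_{G\setminus2B}$ and use \eqref{orth} and \eqref{ker} in the same way.
\end{proof}

\begin{prop}\label{P:sum}
For $j$ in a finite set $J\subset\{3,4,\dots\}$, let $T_j$ be an $(r_j,\mu_j)$-block and let $|c_j|\le1$. Assume that $r_j\ge2^{-j}$, $\mu_j\le2^j$ and $\sum_j(2^{-j}\mu_j)^n\le C_0$. Put
\[
N_j(p)=(2^jr_j)^{n|\frac1p-\frac12|}(1+\mu_jr_j)^{n/p_+},\qquad W_p=\sum_{j\in J}\frac{c_j}{N_j(p)}\,Q_jT_jQ_j .
\]
Then $W_p$ is bounded on $L^p$ for $1<p<\infty$, and $W_\infty$ and $W_1^*$ are bounded from $L^\infty$ to $BMO$. If $J$ has one element, then $W_p$ is bounded on $L^p$ also for $p=1,\infty$. The bounds depend only on $G$, $p$ and $C_0$.
\end{prop}

\begin{proof}
Lemma~\ref{L:block} and \eqref{orth} give the bound for $W_2$.

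Next, let $U_j=T_j/N_j(\infty)$ for all $j$, or let $U_j=T_j^*/N_j(1)$ for all $j$. Let $\|f\|_\infty\le1$ and $u_j=U_jQ_jf$. Note that $\|Q_jf\|_\infty\lesssim1$. Consider a ball $B$ of radius $t\ge2^{-j}$. If $t\le r_j$, then in both cases Lemma~\ref{L:block} gives
\[
\frac1{|B|}\int_B|u_j|^2\lesssim\frac{(1+\mu_jt)^n\,r_j^n}{t^n\,(2^jr_j)^n}\lesssim(2^jt)^{-n}+(2^{-j}\mu_j)^n .
\]
If $t>r_j$, the same lemma and the inequality $1+\mu_jr_j\le2\cdot2^jr_j$ give
\[
\int_B|u_j|^2\lesssim\int_{3B}|Q_jf|^2 .
\]
Summing in $j$ and using the third estimate of Lemma~\ref{L:carl}, we find $\mathcal C(u)^2\lesssim1+C_0$. The other two estimates of that lemma now give the assertions for $p=\infty$ and, by taking adjoints, for $p=1$.

Finally, let $2\le p<\infty$ and $\theta=2/p$. Then
\[
N_j(p)=N_j(2)^\theta N_j(\infty)^{1-\theta},\qquad N_j(p')=N_j(2)^\theta N_j(1)^{1-\theta}.
\]
Apply the interpolation theorem to $\sum c_jN_j(2)^{-z}N_j(\infty)^{z-1}Q_jT_jQ_j$ and to $\sum\bar c_jN_j(2)^{-z}N_j(1)^{z-1}Q_jT_j^*Q_j$. This shows that $W_p$ and $W_{p'}^*$ are bounded on $L^p$.
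\end{proof}

We restate condition (iii) of Theorem~\ref{THM1} in a more convenient form. If $\kappa=0$, then the class, the number $M$ and conditions (i)--(iii) do not depend on $\rho$, so we may take $\rho=0$. The function $a\mapsto\Phi(a,\delta)$ has slope $\kappa-n/p_-$ for $a<\delta$ and slope $\kappa-n|\frac1p-\frac12|$ for $a>\delta$. These slopes differ when $p<\infty$. With the above convention, and for $p<\infty$, condition (iii) is therefore equivalent to
\begin{equation}\label{noncon}
\rho=0,\quad\text{or}\quad\Phi(\cdot,\delta)\text{ is not constant on }[0,\rho].
\end{equation}

\begin{thm}\label{T:suff}
Let $\kappa,\ell\in\mathbb N_0$, $\sigma\in\Sy^m_{\rho,\delta}(\kappa,\ell)$, $A=\sigma(x,D)$ and $1\le p\le\infty$. If $m<-M$, then $A$ is bounded on $L^p(G)$. If $m=-M$, and if \eqref{noncon} and condition {\rm(ii)} of Theorem~\ref{THM1} hold, then $A$ is bounded
\begin{itemize}
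\item on $L^p(G)$, when $1<p<\infty$;
\item from $L^\infty(G)$ to $BMO(G)$, when $p=\infty$;
\item from $H^1(G)$ to $L^1(G)$, when $p=1$.
\end{itemize}
\end{thm}

\begin{proof}
\emph{Step 1: decomposition in $\xi$.} Let $K^0_x=K_x*\varphi_1$, and let $K^j_x=K_x*(\varphi_{2^j}-\varphi_{2^{j-1}})$ for $j\ge1$. Denote the corresponding operators by $A_j$. Then $Af=\sum A_jf$ for smooth $f$, so it suffices to bound the partial sums uniformly. Write $\lambda=2^j$. By \eqref{leib}, the remarks following it, and $\rho\le1$,
\begin{equation}\label{dy}
\|\partial_x^\beta(q^\alpha K_x^j)\|_*\lesssim\lambda^{m-\rho|\alpha|+\delta|\beta|},\qquad|\alpha|\le\kappa,\ |\beta|\le\ell .
\end{equation}
The spectrum of $q^\alpha K^j_x$ lies in $\{|\xi|\le C\lambda\}$.

\emph{Step 2: decomposition in $x$.} Let $S_\mu$ denote convolution with $\varphi_\mu$ in the variable $x$. For a function $u$ with values in a finite-dimensional normed space, and for every $\beta$,
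\begin{equation}\label{jack}
\begin{split}
\|\partial^\beta S_\mu u\|_\infty&\lesssim\mu^{|\beta|}\|u\|_\infty\qquad(\mu\ge1),\\
\|\partial^\beta(S_\mu-S_{\mu/2})u\|_\infty&\lesssim\mu^{|\beta|-\ell}\max_{|\gamma|\le\ell}\|\partial^\gamma u\|_\infty\qquad(\mu\ge2).
\end{split}
\end{equation}
The first estimate follows from \eqref{ker}. For the second, write $\varphi(t)-\varphi(2t)=t^{2\ell}F(t)$, so that $(S_\mu-S_{\mu/2})u=\mu^{-2\ell}((-\lap)^\ell u)*F_\mu$. Then move $\ell$ of the $2\ell$ derivatives onto the central function $F_\mu$.

For those $l\ge0$ with $\mu_l:=2^l\lambda^\delta\le\lambda/8$, put
\[
K^{j,0}=S_{\mu_0}K^j,\qquad K^{j,l}=(S_{\mu_l}-S_{\mu_{l-1}})K^j\quad(l\ge1).
\]
Let $K^{j,\infty}=K^j-\sum_lK^{j,l}$. From \eqref{dy} and \eqref{jack} we obtain, for $|\alpha|\le\kappa$ and every $\beta$,
\begin{align}
\|\partial_x^\beta(q^\alpha K_x^{j,l})\|_*&\lesssim\lambda^{m-\rho|\alpha|}\,2^{-l\ell}\mu_l^{|\beta|},\label{jl}\\
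\|q^\alpha K_x^{j,\infty}\|_*&\lesssim\lambda^{m-\rho|\alpha|-\ell(1-\delta)}.\label{jinf}
\end{align}
Indeed, \eqref{jinf} is immediate if $\ell=0$, or if there is no admissible $l$, since then $\lambda^{1-\delta}<8$. Otherwise it follows by summing the second estimate of \eqref{jack} over $\mu=2^l\lambda^\delta>\lambda/8$.

As a function of $x$, the kernel $K^{j,l}_x$ has spectrum in $\{|\eta|\le\lambda/4\}$. By Lemma~\ref{L:mult}(a), the corresponding operator $A_{j,l}$ takes values in functions with spectrum in $\{\lambda/4\le|\zeta|\le4\lambda\}$. Hence $A_{j,l}=Q_jA_{j,l}Q_j$.

\emph{Step 3: decomposition of the support.} Let $r_k=2^k\lambda^{-\rho}$ for $0\le k\le k_j:=[\rho j]$. Put $\eta_k(y)=\varphi(d(y,e)/r_k)$ for $0\le k<k_j$, and put $\eta_{k_j}=1$, $\eta_{-1}=0$. The functions $\chi_k=\eta_k-\eta_{k-1}$ sum to $1$, and $\chi_k$ is a bump at scale $r_k$ supported in $B(e,2r_k)$. For $k\ge1$ it vanishes on $B(e,r_k/2)$. Expanding $|q|^{2\kappa}$, we can therefore write
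\[
\chi_k=r_k^{-\kappa}\sum_{|\alpha|=\kappa}h_{k,\alpha}\,q^\alpha,\qquad h_{k,\alpha}=\tbinom\kappa\alpha\,r_k^\kappa\,\chi_k\,\overline{q^\alpha}\,|q|^{-2\kappa}\qquad(k\ge1),
\]
and the $h_{k,\alpha}$ are bumps at scale $r_k$. Write $r_k=\lambda^{-a}$ and $\mu_l=\lambda^b$, so that $2^k=\lambda^{\rho-a}$ and $2^l=\lambda^{b-\delta}$.

By Lemma~\ref{L:mult} and \eqref{jl}, the operator with kernel $\chi_kK^{j,l}_x$ equals $C\lambda^m2^{-k\kappa-l\ell}$ times an $(r_k,\mu_l)$-block $T_{j,k,l}$. (For $k=0$ use \eqref{jl} with $\alpha=0$.) The quantity $N_j(p)$ of Proposition~\ref{P:sum} for this block is comparable to $\lambda^{\nu_p(a,b)}$. Denoting it by $N_{j,k,l}$, we get
\begin{equation}\label{dec}
A_j=R_j+\sum_{k,l}\frac{c_{j,k,l}}{N_{j,k,l}}\,Q_jT_{j,k,l}Q_j,\qquad|c_{j,k,l}|\lesssim\lambda^{m+\Phi(a,b)},
\end{equation}
where $R_j$ has kernel $K^{j,\infty}_x$.

To estimate $R_j$, let $s=p_-$. By \eqref{HY} and \eqref{jinf},
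\[
\|\chi_kK_x^{j,\infty}\|_{s'}\lesssim\lambda^{m+n/s-\ell(1-\delta)}\,2^{-k\kappa}.
\]
H\"older's inequality bounds $|(f*(\chi_kK^{j,\infty}_x))(x)|$ by this quantity times $(|f|^s*1_{B(e,2r_k)})^{1/s}(x)$. Since $s\le p$, the $L^p$ norm of the latter function is $O(r_k^{n/s}\|f\|_p)$. As $\nu_p(a,1)=n(1-a)/s$ and $\Phi$ is convex, we conclude that
\begin{equation}\label{rem}
\|R_j\|_{p\to p}\lesssim(1+j)\,\lambda^{m+\max\{\Phi(0,1),\Phi(\rho,1)\}}.
\end{equation}

\emph{Step 4: summation.} If $m<-M$, then \eqref{dec}, \eqref{rem} and the one-term case of Proposition~\ref{P:sum} give $\|A_j\|_{p\to p}\lesssim(1+j)^22^{j(m+M)}$. This is summable.

Now let $m=-M$. Condition (ii) implies that $\delta<1$ and that $\sum\|R_j\|_{p\to p}<\infty$. By (ii) and convexity, $\Phi(a,1)\le M-c$ for some $c>0$. A non-constant convex function has no interior maximum. So if $\rho>0$, then \eqref{noncon} gives $\Phi(\rho/2,\delta)<M$. After decreasing $c$ we thus have $\Phi(a,\delta)\le M-c\min\{a,\rho-a\}$. Convexity in $b$ now yields $\eps>0$ such that
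\[
\Phi(a,b)\le M-\eps\big(b-\delta+\min\{a,\rho-a\}\big).
\]
It follows that $|c_{j,k,l}|\lesssim2^{-\eps(l+i)}$, where $i=\min\{k,k_j-k\}$.

Fix $l$ and $i$. For each $j$ there are at most two corresponding values of $k$. Moreover, since $\delta<1$, the numbers $2^{-j}\mu_l=2^{l-(1-\delta)j}\le1/8$ form a geometric progression in $j$. So Proposition~\ref{P:sum} applies with $C_0$ independent of $l$ and $i$. It bounds the sum of these terms of \eqref{dec} by $C2^{-\eps(l+i)}$ in the required operator norm. For $p=1$ we use here the duality of $H^1$ and $BMO$. Summing over $l$ and $i$ completes the proof.
\end{proof}

\subsection{$C^\infty$-smooth symbols}

\begin{thm}\label{T:smooth}
Let $\sigma\in\Sy^m_{\rho,\delta}(G)$ or, more generally, let $\sigma\in\Sy^m_{\rho,\delta}(\kappa,\ell)$ with $\kappa>n/p_-$ and $\ell>n/p_+$. If $m<-\nu_p(\rho,\delta)$, then $\sigma(x,D)$ is bounded on $L^p(G)$. If $m=-\nu_p(\rho,\delta)$ and $\delta<1$, then it is bounded on $L^p(G)$ when $1<p<\infty$, from $L^\infty(G)$ to $BMO(G)$ when $p=\infty$, and from $H^1(G)$ to $L^1(G)$ when $p=1$.
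\end{thm}

\begin{proof}
For such $\kappa$ and $\ell$, the function $\Phi$ is strictly increasing in $a$ and strictly decreasing in $b$. Hence $M=\nu_p(\rho,\delta)$, condition \eqref{noncon} holds, and (ii) holds when $\delta<1$. Apply Theorem~\ref{T:suff}.
\end{proof}

\section{Sharpness}\label{S:sharp}

In this section $\lambda$ is a large power of $2$, and operator norms are computed on trigonometric polynomials.

\subsection{Elementary symbols and random waves}

Let $\kappa,\ell\le\infty$. An \emph{elementary symbol at frequency $\lambda$} is a finite sum
\begin{equation}\label{elem}
\sigma(x,\xi)=\sum_i\theta_i(x)\,\widehat{v_i}(\xi)\,\psi(|\xi|/\lambda),
\end{equation}
where the $\theta_i$ are smooth functions with disjoint supports, the $v_i$ are finite measures, and
\[
|\partial^\beta\theta_i|\le C_\beta\lambda^{\delta|\beta|}\ \text{ for all }\beta,\qquad\|q^\alpha v_i\|_*\le C_\alpha\lambda^{-\rho|\alpha|}\ \text{ for }|\alpha|\le\kappa .
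\]
By \eqref{loc}, the last condition holds if $\|v_i\|_*\le1$ and $\supp v_i\subset B(e,C\lambda^{-\rho})$. If there is just one term and $\theta_1=1$, we speak of an \emph{elementary multiplier}. The adjoint of an elementary multiplier is again one, because $\tilde q_{ij}=q_{ji}$.

\begin{lem}\label{L:UB}
Suppose that $\Sy^m_{\rho,\delta}(\kappa,\ell)$ is $L^p$-bounded. Then
\[
\Big\|\sum_j\pm\lambda_j^m\sigma_j(x,D)\Big\|_{p\to p}\le C
\]
for all finite sums of elementary symbols $\sigma_j$ at distinct dyadic frequencies $\lambda_j$ with fixed constants $C_\alpha$, $C_\beta$.
\end{lem}

\begin{proof}
By \eqref{leib}, $\|\partial_x^\beta\D^\alpha\sigma_j\|_{op}\lesssim\lambda_j^{-\rho|\alpha|+\delta|\beta|}$, and this matrix vanishes unless $\lambda_j/2-C|\alpha|\le|\xi|\le4\lambda_j+C|\alpha|$. So the sums form a bounded subset of the symbol class, which is a Fr\'echet space. For each trigonometric polynomial $f$, the map $\sigma\mapsto\sigma(x,D)f\in L^p$ is continuous on this space. The uniform boundedness principle gives the result.
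\end{proof}

For $0<r\le1/100$ consider the shells
\[
\Sigma_r=\{r/2\le|y|\le r\},\qquad\Sigma_r'=\{r/4\le|y|\le2r\}.
\]
Let $\mathcal V_r$ be the set of smooth $v$ with $\supp v\subset\Sigma_r$ and $\|v\|_*\le1$. Put $n_\lambda=\sum_{\lambda\le|\xi|\le2\lambda}d_\xi^2\asymp\lambda^n$. Define the random wave
\[
g=n_\lambda^{-1/2}\sum_{\lambda\le|\xi|\le2\lambda}\ \sum_{i,j}\gamma_{\xi ij}\sqrt{d_\xi}\,\xi_{ij},
\]
where the $\gamma_{\xi ij}$ are independent standard complex Gaussian variables. Then $g*\psi_\lambda=g$ and $\E\,g(x)\overline{g(y)}=\Gamma(xy^{-1})$. Here $\Gamma=n_\lambda^{-1}\sum_{\lambda\le|\xi|\le2\lambda}d_\xi\Tr\xi$ is central, $\Gamma(e)=1$ and $\|\Gamma\|_2^2=1/n_\lambda$. Set
\[
V_r(x)=\sup_{v\in\mathcal V_r}|(g*v)(x)| .
\]

\begin{lem}\label{L:gauss}
{\rm(a)} For every $x\in G$ we have $\E\,V_r(x)\gtrsim(\lambda r)^{n/2}$.

{\rm(b)} There is $R_0$ such that, whenever $\lambda r\ge R_0$, some $v\in\mathcal V_r$ satisfies
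\begin{equation}\label{flat}
\|v*\psi_\lambda\|_{L^p(\Sigma'_r)}\gtrsim(\lambda r)^{n/2}r^{-n/p'},\qquad1\le p\le2 .
\end{equation}
\end{lem}

\begin{proof}
(a) We use the classical fourth moment argument. Let $0\le\chi\le1$ be a bump at scale $r$ supported in $\Sigma_r$, with $\int\chi^2\gtrsim r^n$. Put $F(y)=\chi(y)g(xy^{-1})$. Since $\int Fu=(g*(\chi u))(x)$, Lemma~\ref{L:mult} gives $\|F\|_A\lesssim V_r(x)$. Also $\E\|F\|_2^2\gtrsim r^n$.

We have $(F*\tilde F)(z)=\int F(y)\overline{F(z^{-1}y)}\,dy$, which vanishes for $|z|>2r$. By Wick's formula for complex Gaussian variables,
\begin{align*}
\E|(F*\tilde F)(z)|^2&\le|\Gamma(z)|^2\Big(\int\chi\Big)^2+\iint\chi(y)\chi(y')|\Gamma(y^{-1}y')|^2dy\,dy'\\
&\lesssim r^{2n}|\Gamma(z)|^2+\frac{r^n}{n_\lambda}.
\end{align*}
Hence $\E\sum d_\xi\Tr|\widehat F(\xi)|^4=\E\|F*\tilde F\|_2^2\lesssim r^{2n}/n_\lambda$. H\"older's inequality, applied to the singular values of the matrices $\widehat F(\xi)$ and to the expectation, gives
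\[
r^n\lesssim\E\|F\|_2^2\le(\E\|F\|_A)^{2/3}\,(\E\|F*\tilde F\|_2^2)^{1/3}.
\]
Thus $\E\|F\|_A\gtrsim(r^nn_\lambda)^{1/2}$.

(b) By H\"older's inequality it suffices to treat $p=1$. Let $X$ be the supremum of $\|v*\psi_\lambda\|_{L^1(\Sigma_r')}$ over $v\in\mathcal V_r$. We have
\[
(g*v)(e)=\int g(y^{-1})(v*\psi_\lambda)(y)\,dy .
\]
On $\Sigma'_r$ use $|g|\le R+|g|^2/R$ and $\|v*\psi_\lambda\|_2\lesssim\lambda^{n/2}$. Outside $\Sigma_r'$, \eqref{tail} gives $|(v*\psi_\lambda)(y)|\lesssim\lambda^n(1+\lambda|y|)^{-n-1}$. Taking the supremum over $v$ and then the expectation, we get from (a)
\[
c(\lambda r)^{n/2}\le RX+CR^{-1}(\lambda r)^{n/2}+C\qquad\text{for every }R>0 .
\]
Choose first $R$ and then $R_0$ large.
\end{proof}

For $0\le a\le1$ we put $r(a)=\max\{\lambda^{-a}/100,\,R_0/\lambda\}$. Then $r(a)\asymp\lambda^{-a}$, and Lemma~\ref{L:gauss} applies to this radius.

We test the symbols \eqref{elem} in two ways. First, $\|\varphi_{4\lambda}\|_p\lesssim\lambda^{n/p'}$ and
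\begin{equation}\label{test1}
\sigma(x,D)\varphi_{4\lambda}(x)=\sum_i\theta_i(x)\,(v_i*\psi_\lambda)(x).
\end{equation}
For the second test, let $\{x_i\}$ be a maximal $\lambda^{-\delta}$-separated set. It has $\asymp\lambda^{n\delta}$ points. Take $\theta_i=\varphi(8\lambda^\delta d(\cdot,x_i))$. Let $\omega$ be the multiple of $\varphi(16\lambda\,d(\cdot,e))$ with integral $1$. It is central and symmetric, and $\|\xi(y)-I\|_{op}\le|\xi|\,d(y,e)$. So $\widehat\omega(\xi)$ is a scalar in $[\frac12,1]$ for $|\xi|\le4\lambda$. Put $h=\sum_i\omega(x_i^{-1}\,\cdot)$. Since $\theta_i=1$ on the support of the $i$th term, we have
\begin{equation}\label{test2}
\int_Gh\cdot\sigma(x,D)f=\sum_i(f*\omega*\psi_\lambda*v_i)(x_i),\qquad\|h\|_{p'}\lesssim\lambda^{n\delta/p'+n/p}.
\end{equation}

\subsection{$C^\infty$-smooth symbols}

\begin{thm}\label{T:necsm}
If $\Sy^m_{\rho,\delta}(G)$ is $L^p$-bounded, then $m\le-\nu_p(\rho,\delta)$. The inequality is strict if $p\in\{1,\infty\}$ or $\delta=1$.
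\end{thm}

\begin{proof}
In Steps 1--3 we construct elementary symbols, with $\kappa=\infty$, such that $\|\sigma(x,D)\|_{p\to p}\gtrsim\lambda^{\nu_p(\rho,\delta)}$. By Lemma~\ref{L:UB} this proves the first assertion. In Steps 4 and 5 we take $m=-\nu_p(\rho,\delta)$ and contradict Lemma~\ref{L:UB}.

\emph{Step 1: $\delta\le\rho$ or $p=\infty$.} Take $v$ from Lemma~\ref{L:gauss}(b) with $r=r(\rho)$. By \eqref{flat} and \eqref{test1}, the elementary multiplier $\widehat v(\xi)\psi(|\xi|/\lambda)$ has norm $\gtrsim(\lambda r)^{n(1/p-1/2)}$ on $L^p$ for $p\le2$. Its adjoint settles the case $p\ge2$.

\emph{Step 2: $\rho\le\delta$ and $p\le2$.} Take $v$ from Lemma~\ref{L:gauss}(b) with the radius $s=r(\delta)$. Let $\{x_i\}$ be a maximal $9s$-separated set containing $e$. Put
\[
\theta_i=\varphi(d(\cdot,x_i)/(2s)),\qquad v_i=c_i\,v(x_i^{-1}\,\cdot),\qquad c_i\ge0 .
\]
Then \eqref{loc}, \eqref{flat} and \eqref{test1} give
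\begin{equation}\label{step2}
\begin{split}
\|q^\alpha v_i\|_*&\lesssim c_i(|x_i|+s)^{|\alpha|},\\
\|\sigma(x,D)\|_{p\to p}&\gtrsim\lambda^{n(1-\delta)(\frac1p-\frac12)}\Big(\sum_ic_i^p\Big)^{1/p}.
\end{split}
\end{equation}
Choose $c_i=1$ if $|x_i|\le\lambda^{-\rho}$, and $c_i=0$ otherwise. The symbol is then elementary, and $\sum c_i^p\gtrsim\lambda^{n(\delta-\rho)}$. It remains to note that
\[
n(1-\delta)\Big(\frac1p-\frac12\Big)+\frac{n(\delta-\rho)}p=\nu_p(\rho,\delta).
\]

\emph{Step 3: $\rho\le\delta$ and $2\le p<\infty$.} We use the second test. Define $f$ by $\widehat f=\widehat g/\widehat\omega$ on the spectrum of $g$, and $\widehat f=0$ elsewhere. Each $f(x)$ is a centred Gaussian variable of variance at most $4$, so $\E\|f\|_p\lesssim1$. Also $f*\omega*\psi_\lambda=g$. Let $r=r(\rho)$. For each realisation of $g$ choose $v_i\in\mathcal V_r$ with $(g*v_i)(x_i)\ge\frac12V_r(x_i)$. By \eqref{test2},
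\[
\int h\cdot\sigma(x,D)f\ge\frac12\sum_iV_r(x_i).
\]
The expectation of the right-hand side is $\gtrsim\lambda^{n\delta+n(1-\rho)/2}$. So for some realisation $f\ne0$ and
\begin{equation}\label{step3}
\int h\cdot\sigma(x,D)f\gtrsim\lambda^{n\delta+n(1-\rho)/2}\|f\|_p .
\end{equation}
Dividing by $\|h\|_{p'}$ gives the exponent $n(1-\rho)/2-n(1-\delta)/p=\nu_p(\rho,\delta)$.

\emph{Step 4: $p=1$ or $p=\infty$.} Let $p=1$. Take the symbols $\sigma_j$ of Step 1 or Step 2 at $L$ distinct frequencies $\lambda_j$. Let $f=\varphi_{4\lambda}$ with $\lambda=\max\lambda_j$, so that $\|f\|_1\lesssim1$. The functions $u_j=\lambda_j^m\sigma_j(x,D)f$ are given by \eqref{test1} and satisfy $\|u_j\|_1\gtrsim1$. For independent random signs $\epsilon_j$, the inequalities of Khintchine and Minkowski give
\[
\E\Big\|\sum\epsilon_ju_j\Big\|_1\gtrsim\Big\|\Big(\sum|u_j|^2\Big)^{1/2}\Big\|_1\ge\Big(\sum\|u_j\|_1^2\Big)^{1/2}\gtrsim L^{1/2}.
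\]
This contradicts Lemma~\ref{L:UB} for large $L$. For $p=\infty$, note that $\nu_\infty(\rho,\delta)=\nu_1(\rho,0)$. Apply the same argument to the multipliers of Step 1 and take adjoints.

\emph{Step 5: $\delta=1$ and $1<p<\infty$.} Here $\nu_p(\rho,1)=n(1-\rho)/p_-$. Since $\delta=1$, the symbol $\sigma'=\lambda^{-n}h\sigma$ is elementary whenever $\sigma$ is an elementary symbol of the form used in \eqref{test2}. We claim that $\sigma$ and a trigonometric polynomial $f$ can be chosen so that
\begin{equation}\label{step5}
\|f\|_p=1,\qquad\re\int_G\sigma'(x,D)f\gtrsim\lambda^{n(1-\rho)/p_-}.
\end{equation}
For $p\ge2$ this is \eqref{step3}.

For $p<2$, let $Z$ be a maximal $\lambda^{-\rho}$-separated set, and let $f=\sum_{z\in Z}\epsilon_z\psi_\lambda(z^{-1}\,\cdot)$ with random signs. Then $\E\|f\|_p^p\le\#Z\cdot\|\psi_\lambda\|_p^p$, so $\E\|f\|_p\lesssim\lambda^{n\rho/p+n/p'}$. For each $i$ choose $z_i\in Z$ with $|z_i^{-1}x_i|\le\lambda^{-\rho}$. Let $v_i$ be $\epsilon_{z_i}$ times the unit mass at $z_i^{-1}x_i$. The $i$th term in \eqref{test2} is then $\epsilon_{z_i}(f*\omega*\psi_\lambda)(z_i)$, and its expectation is $(\psi_\lambda*\omega*\psi_\lambda)(e)\gtrsim\lambda^n$. There are $\asymp\lambda^n$ terms. Hence $\E\int\sigma'(x,D)f\gtrsim\lambda^n$, and a suitable realisation gives \eqref{step5} after normalisation.

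Now take pairs $(\sigma_j',f_j)$ as in \eqref{step5} at $L$ distinct frequencies. With new random signs,
\[
\E\,\re\int_G\Big(\sum_j\epsilon_j\lambda_j^m\sigma'_j(x,D)\Big)\Big(\sum_j\epsilon_jf_j\Big)\gtrsim L,\qquad\E\Big\|\sum_j\epsilon_jf_j\Big\|_p\lesssim L^{1/p_-},
\]
where the second estimate follows from Khintchine's inequality. Since $p_->1$, this contradicts Lemma~\ref{L:UB} for large $L$.
\end{proof}

Theorems~\ref{T:smooth} and~\ref{T:necsm} together prove Theorem~\ref{THM2}.

\subsection{Symbols of finite regularity}

In the limiting cases (a) and (b) of Theorem~\ref{THM1}, all scales $r$ contribute equally, and we want to use $L$ of them at once. The triangle inequality allows each scale the weight $L^{-1}$, which gains nothing. The next lemma shows that, after a small correction, each can be given a weight comparable to $L^{-1/2}$.

We first record a consequence of \eqref{tail}. If $\supp u\subset\{r/3\le|y|\le3r/2\}$, then
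\begin{equation}\label{tail2}
|u*\psi_\lambda|\lesssim r^{-n}\|u\|_*\quad\text{outside }\Sigma'_r,\text{ uniformly in }\lambda .
\end{equation}

\begin{lem}\label{L:corr}
Let $\kappa\ge1$ be an integer. There are $\eps_0,C>0$, independent of $L$ and $\eps$, with the following property. For $L\in\mathbb N$ and $0<\eps\le\eps_0$ there exist $\lambda_0$ and radii $r_1<\dots<r_L=1/100$, with $r_{k-1}\le r_k/100$, such that for any $v_k\in\mathcal V_{r_k}$ one can find smooth functions $u_k$ satisfying
\begin{gather}
\supp u_k\subset\{r_k/3\le|y|\le3r_k/2\},\qquad\|u_k\|_*\le4,\notag\\
\|(u_k-v_k)*\psi_\lambda\|_2\le C\eps\lambda^{n/2}\qquad(\lambda\ge\lambda_0),\label{close}
\end{gather}
for which the function $w=\eps L^{-1/2}\sum_kr_k^{-\kappa}u_k$ satisfies
\begin{equation}\label{wb}
\|q^\alpha w\|_*\le Cr_1^{|\alpha|-\kappa},\qquad|\alpha|\le\kappa .
\end{equation}
\end{lem}

\begin{proof}
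For $|\alpha|<\kappa$, estimate \eqref{wb} will follow from \eqref{loc} by summing a geometric series. So in this proof $\alpha$ ranges over the multi-indices of length $\kappa$. Let $w_k$ be the sum of the first $k$ terms of $w$, with $w_0=0$. We construct the $u_k$ inductively so that
\begin{equation}\label{ind}
\|q^\alpha w_k\|_*\le1-4^{-k}.
\end{equation}

\emph{Damping factors.} Suppose that $w_{k-1}$ has been constructed. For each $\xi$ put
\[
S_\alpha=\widehat{q^\alpha w_{k-1}}(\xi),\qquad X_\alpha=S_\alpha^*S_\alpha(I-S_\alpha^*S_\alpha)^{-1},\qquad E=\Big(I+\sum_\alpha X_\alpha\Big)^{-1}.
\]
Define $E'$ in the same way, with $S_\alpha S_\alpha^*$ in place of $S_\alpha^*S_\alpha$. For every $\alpha$ we have
\[
0\le E^2\le E\le(I+X_\alpha)^{-1}=I-S_\alpha^*S_\alpha ,
\]
and similarly $E'^2\le I-S_\alpha S_\alpha^*$. Consequently
\begin{equation}\label{trace}
\|I-E\|_{\HS}^2\le\Tr(I-E)=\sum_\alpha\Tr(X_\alpha E)\le\sum_\alpha\|S_\alpha\|_{\HS}^2,
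\end{equation}
and the same bound holds for $E'$.

Let $\|U\|_{op}\le\frac14$. Let $e_1,e_2$ be unit vectors, and put $t=|\langle S_\alpha e_1,e_2\rangle|$. Then $\|Ee_1\|^2\le1-t^2$ and $\|E'e_2\|^2\le1-t^2$. Therefore
\[
|\langle(S_\alpha+E'UE)e_1,e_2\rangle|\le t+\tfrac14(1-t^2)\le1-\tfrac12(1-t).
\]
Since $t\le1-4^{1-k}$, we conclude that
\begin{equation}\label{barrier}
\|S_\alpha+E'UE\|_{op}\le1-2\cdot4^{-k}.
\end{equation}

\emph{Localisation.} Let $0<\eta\le\min\{\eps,1/100\}$, to be fixed below. We have $\|S_\alpha\|_{op}\le1-4^{-L}$. Truncate the geometric series for $X_\alpha$, and approximate $1/(1+x)$ by a polynomial on $[0,C4^L]$. In this way $E$ and $E'$ are approximated within $\eta$, in operator norm, by fixed polynomials in the matrices $S_\alpha$, $S_\alpha^*$. Their degree is at most some $N=N(L,\eta)\ge1$, which does not depend on $\xi$, on the radii or on the $v_k$. We define the radii by $r_{k-1}=\eta r_k/N$.

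Since $\supp w_{k-1}\subset B(e,2r_{k-1})$, these polynomials are the Fourier transforms of measures $\tau$, $\tau'$ supported in $B(e,2\eta r_k)$. (For $k=1$ take the unit mass at $e$.) Thus
\[
\|\widehat\tau-E\|_{op}\le\eta,\qquad\|\widehat{\tau'}-E'\|_{op}\le\eta,\qquad\|\tau\|_*,\|\tau'\|_*\le2 .
\]
Put $u_k=\tau*v_k*\tau'$. This function has the required support, and $\|u_k\|_*\le4$. By \eqref{leib} and \eqref{loc},
\[
\|q^\alpha u_k-\tau*(q^\alpha v_k)*\tau'\|_*\lesssim\eta\,r_k^\kappa ,
\]
because each remaining term has total degree at least $\kappa$ in $q$ and has at least one factor $q$ on $\tau$ or $\tau'$. Hence
\[
\|\widehat{q^\alpha w_k}(\xi)-S_\alpha-E'UE\|_{op}\le C_1\eta,\qquad U=\eps L^{-1/2}r_k^{-\kappa}\,\widehat{q^\alpha v_k}(\xi),
\]
where $C_1$ does not depend on $N$, $\eta$ or $L$. By \eqref{loc}, $\|U\|_{op}\le\frac14$ if $\eps_0$ is small. We fix $\eta$ so that $C_1\eta\le4^{-L}$. Then \eqref{barrier} gives \eqref{ind}.

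\emph{Size of the correction.} From $\widehat{u_k}=\widehat{\tau'}\,\widehat{v_k}\,\widehat\tau$ and \eqref{trace} we get
\[
\|\widehat{u_k}(\xi)-\widehat{v_k}(\xi)\|_{\HS}\le3\eta\,d_\xi^{1/2}+3\Big(\sum_\alpha\|S_\alpha\|_{\HS}^2\Big)^{1/2}.
\]
By Parseval's identity,
\[
\|(u_k-v_k)*\psi_\lambda\|_2\lesssim\eta\lambda^{n/2}+\sum_\alpha\|(q^\alpha w_{k-1})*\psi_\lambda\|_2 .
\]
Each function $r_i^{-\kappa}(q^\alpha u_i)*\psi_\lambda$ has $L^2$ norm $O(\lambda^{n/2})$, by \eqref{loc} and \eqref{HY}. By \eqref{tail2} it is $O(r_1^{-n})$ outside $\Sigma'_{r_i}$. The shells $\Sigma'_{r_i}$ are disjoint, so
\[
\|(q^\alpha w_{k-1})*\psi_\lambda\|_2\lesssim\eps\lambda^{n/2}+L\,r_1^{-n}.
\]
This proves \eqref{close} for large $\lambda$.
\end{proof}

\begin{thm}\label{T:necfin}
Let $\kappa,\ell\in\mathbb N_0$, and suppose that $\Sy^m_{\rho,\delta}(\kappa,\ell)$ is $L^p$-bounded. Then $m\le-M$. If $m=-M$, then conditions {\rm(i)--(iii)} of Theorem~\ref{THM1} hold.
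\end{thm}

\begin{proof}
For $0\le a\le\rho$ and $\delta\le b\le1$ we have the inclusion
\[
\Sy_{a,b}^{m-\kappa(\rho-a)-\ell(b-\delta)}(G)\subset\Sy^m_{\rho,\delta}(\kappa,\ell).
\]
So Theorem~\ref{T:necsm} gives $m\le-\Phi(a,b)$, with strict inequality if $p\in\{1,\infty\}$ or $b=1$. This proves that $m\le-M$, and that (i) and (ii) hold when $m=-M$.

Suppose now that $m=-M$, that (i) and (ii) hold, and that (a) or (b) occurs. Then $\Phi(\cdot,\delta)$ is constant, so $M=\nu_p(\rho,\delta)$. We contradict Lemma~\ref{L:UB} by finding elementary symbols, with fixed constants, for which $\lambda^{-\nu_p(\rho,\delta)}\|\sigma(x,D)\|_{p\to p}$ is unbounded.

\emph{Case {\rm(b)} with $p\le2$.} Here $\kappa=n/p$. In Step 2 of the proof of Theorem~\ref{T:necsm} take $c_i=(1+\lambda^\rho|x_i|)^{-\kappa}$. By \eqref{step2} we have $\|q^\alpha v_i\|_*\lesssim\lambda^{-\rho|\alpha|}$ for $|\alpha|\le\kappa$, so the symbol is elementary. Since $\rho>0$,
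\[
\sum_ic_i^p\gtrsim\lambda^{n\delta}\int_G(1+\lambda^\rho|x|)^{-n}dx\gtrsim\lambda^{n(\delta-\rho)}\log\lambda .
\]
Thus $\|\sigma(x,D)\|_{p\to p}\gtrsim\lambda^{\nu_p(\rho,\delta)}(\log\lambda)^{1/p}$.

In the two remaining cases we apply Lemma~\ref{L:corr} with a small $\eps$ which does not depend on $L$. We fix $L$ and then take $\lambda$ sufficiently large, in particular so that $\lambda^{-\rho}\le r_1$. By \eqref{wb},
\[
\|q^\alpha(\lambda^{-\rho\kappa}w)\|_*\le C\lambda^{-\rho|\alpha|},\qquad|\alpha|\le\kappa .
\]
So the functions $\lambda^{-\rho\kappa}w$ may be used in \eqref{elem}, with constants independent of $L$.

\emph{Case {\rm(a)}.} Here $p\ne2$. We shall use elementary multipliers, so by taking adjoints we may assume that $p<2$. Then $\kappa=n/2-n/p'$ and $\nu_p(\rho,0)=(1-\rho)\kappa$. Choose $v_k\in\mathcal V_{r_k}$ as in Lemma~\ref{L:gauss}(b). If $\eps$ is small, then \eqref{flat}, \eqref{close} and the Cauchy--Schwarz inequality give $\|u_k*\psi_\lambda\|_{L^1(\Sigma'_{r_k})}\gtrsim(\lambda r_k)^{n/2}$. By H\"older's inequality,
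\[
\|u_k*\psi_\lambda\|_{L^p(\Sigma'_{r_k})}\gtrsim\lambda^{n/2}r_k^\kappa .
\]
By \eqref{tail2}, the other terms of $w*\psi_\lambda$ stay bounded on $\Sigma'_{r_k}$ as $\lambda\to\infty$. Summing over the $L$ disjoint shells, we get $\|w*\psi_\lambda\|_p\gtrsim\eps L^{1/p-1/2}\lambda^{n/2}$. By \eqref{test1}, the multiplier $\lambda^{-\rho\kappa}\widehat w(\xi)\psi(|\xi|/\lambda)$ has norm
\[
\gtrsim\eps L^{1/p-1/2}\lambda^{(1-\rho)\kappa}
\]
on $L^p$. Now let $L\to\infty$.

\emph{Case {\rm(b)} with $2<p<\infty$.} Here $\kappa=n/2$. Let $f$ and $x_i$ be as in Step 3 of the proof of Theorem~\ref{T:necsm}. For each realisation of $g$ and each $i$, $k$, choose $v_{i,k}\in\mathcal V_{r_k}$ with $(g*v_{i,k})(x_i)\ge\frac12V_{r_k}(x_i)$. Let $u_{i,k}$ and $w_i$ be given by Lemma~\ref{L:corr}. Since $g=g*\psi_\lambda$, estimates \eqref{close} and \eqref{tail2} give
\[
\re(g*u_{i,k})(x_i)\ge\tfrac12V_{r_k}(x_i)-C\eps\lambda^{n/2}\|g\|_{L^2(B(x_i,2r_k))}-Cr_1^{-n}\|g\|_1 .
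\]
The right-hand side does not depend on the choices made. By Lemma~\ref{L:gauss}(a), its expectation is $\gtrsim(\lambda r_k)^{n/2}$ when $\eps$ is small and $\lambda$ is large. Multiply by $\eps L^{-1/2}r_k^{-n/2}$ and sum over $k$ and $i$. We find that $\sum_i\re(g*w_i)(x_i)$ is bounded below by a random variable with expectation $\gtrsim\eps L^{1/2}\lambda^{n\delta+n/2}$.

Take $v_i=\lambda^{-\rho n/2}w_i$ in \eqref{test2}, and recall that $\E\|f\|_p\lesssim1$. For some realisation, the real part of the integral in \eqref{step3} then satisfies that inequality with the additional factor $\eps L^{1/2}$. Hence $\|\sigma(x,D)\|_{p\to p}\gtrsim\eps L^{1/2}\lambda^{\nu_p(\rho,\delta)}$. Letting $L\to\infty$ completes the proof.
\end{proof}

Theorems~\ref{T:suff} and~\ref{T:necfin} together prove Theorem~\ref{THM1}.

\begin{thebibliography}{99}

\bibitem{AH} J. \'Alvarez and J. Hounie, Estimates for the kernel and continuity properties of pseudo-differential operators, \emph{Ark. Mat.} 28 (1990), 1--22.

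\bibitem{CM} D. Cardona and M. A. Mart\'inez, Estimates for pseudo-differential operators on the torus revisited. I, arXiv:2502.20575.

\bibitem{CR} D. Cardona and M. Ruzhansky, Subelliptic pseudo-differential operators and Fourier integral operators on compact Lie groups, arXiv:2008.09651.

\bibitem{CYR} D. Cardona, R. Yeghoyan and M. Ruzhansky, Kernel estimates and weak (1,1)-boundedness of pseudo-differential operators on compact Lie groups, arXiv:2602.14638.

\bibitem{CW} R. R. Coifman and G. Weiss, Extensions of Hardy spaces and their use in analysis, \emph{Bull. Amer. Math. Soc.} 83 (1977), 569--645.

\bibitem{LKK} K. de Leeuw, J.-P. Kahane and Y. Katznelson, Sur les coefficients de Fourier des fonctions continues, \emph{C. R. Acad. Sci. Paris S\'er. A} 285 (1977), 1001--1003.

\bibitem{DR} J. Delgado and M. Ruzhansky, $L^p$-bounds for pseudo-differential operators on compact Lie groups, \emph{J. Inst. Math. Jussieu} 18 (2019), 531--559; arXiv:1605.07027.

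\bibitem{F} C. Fefferman, $L^p$ bounds for pseudo-differential operators, \emph{Israel J. Math.} 14 (1973), 413--417.

\bibitem{FS} C. Fefferman and E. M. Stein, $H^p$ spaces of several variables, \emph{Acta Math.} 129 (1972), 137--193.

\bibitem{Fi} V. Fischer, Intrinsic pseudo-differential calculi on any compact Lie group, \emph{J. Funct. Anal.} 268 (2015), 3404--3477.

\bibitem{GZ} J. Guo and X. Zhu, Some notes on endpoint estimates for pseudo-differential operators, arXiv:2201.10724.

\bibitem{Ho} L. H\"ormander, On the $L^2$ continuity of pseudo-differential operators, \emph{Comm. Pure Appl. Math.} 24 (1971), 529--535.

\bibitem{H} J. Hounie, On the $L^2$ continuity of pseudo-differential operators, \emph{Comm. Partial Differential Equations} 11 (1986), 765--778.

\bibitem{KS} C. E. Kenig and W. Staubach, $\Psi$-pseudodifferential operators and estimates for maximal oscillatory integrals, \emph{Studia Math.} 183 (2007), 249--258.

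\bibitem{M1} A. Miyachi, Estimates for pseudo-differential operators of class $S_{0,0}$, \emph{Math. Nachr.} 133 (1987), 135--154.

\bibitem{M2} A. Miyachi, Estimates for pseudo-differential operators with exotic symbols, \emph{J. Fac. Sci. Univ. Tokyo Sect. IA Math.} 34 (1987), 81--110.

\bibitem{Ro} L. Rodino, On the boundedness of pseudo differential operators in the class $L^m_{\rho,1}$, \emph{Proc. Amer. Math. Soc.} 58 (1976), 211--215.

\bibitem{RT} M. Ruzhansky and V. Turunen, \emph{Pseudo-differential operators and symmetries}, Birkh\"auser, Basel, 2010.

\bibitem{RW} M. Ruzhansky and J. Wirth, $L^p$ Fourier multipliers on compact Lie groups, \emph{Math. Z.} 280 (2015), 621--642.

\bibitem{Sl} L. Slav\'ikov\'a, On the failure of the H\"ormander multiplier theorem in a limiting case, \emph{Rev. Mat. Iberoam.} 36 (2020), 1013--1020.

\bibitem{T} N. Tomita, On the $L^p$-boundedness of pseudo-differential operators with non-regular symbols, \emph{Ark. Mat.} 49 (2011), 175--197.

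\bibitem{W} G. Wang, Sharp function and weighted $L^p$ estimates for pseudo-differential operators with symbols in general H\"ormander classes, arXiv:2206.09825.

\bibitem{Z} M. Zworski, \emph{Semiclassical analysis}, Graduate Studies in Mathematics 138, Amer. Math. Soc., Providence, RI, 2012.

\end{thebibliography}

\end{document}
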